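\documentclass[twocolumn]{autart}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}

\begin{frontmatter}

\title{Guaranteed lateral interception of an evading target by a Dubins car}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{keyword}
Dubins vehicle; Game of two cars; Lateral interception; Pursuit-evasion; Impact angle.
\end{keyword}

\begin{abstract}
This paper determines when a Dubins car can force a lateral interception, that is, a coincidence of positions and headings, with a target whose motion is not known in advance. The car has unit speed and unit maximal turn rate. The target has speed $\gamma<1$ and maximal turn rate $\omega$. We prove that the planar game has a sharp threshold, equal to $\gamma$ for $\gamma\geq\sqrt2-1$ and to $(\sqrt2-1)^2/(2\sqrt2-2-\gamma)$ for slower targets. If $\omega$ does not exceed the threshold, the car intercepts the target from every initial state. If $\omega$ exceeds it, the target escapes from every non-terminal state and keeps a positive distance forever. This is the lateral counterpart of Cockayne's criterion for point capture in the game of two cars. The same alternative is proved in every dimension for $\gamma>3-2\sqrt2$. For an arbitrary prescribed interception angle in the plane, we find the exact turn rate above which evasion is possible from all states. The evasion proof compares perimeters of convex sets in a suitable norm, and the interception strategy is explicit.
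\end{abstract}

\end{frontmatter}

\section{Introduction}

Many tasks of autonomous vehicles end with a meeting in which it is not enough to reach the right point. In docking, in-flight refueling or landing on a moving platform, the headings have to agree as well. If the motion of the partner is known, a reference trajectory can be planned in advance. If it is not, the first question is whether the meeting can be guaranteed at all, and how much more agile than its partner the vehicle has to be.

The standard model for these tasks is the Dubins car, which moves forward at constant speed along curves of bounded curvature. Shortest curves of this kind were studied by Markov \cite{markov} and Dubins \cite{dubins}, and the reachable set of the car was described in \cite{patsko}. Reachable sets led to solutions of minimum-time interception problems for a target with a known trajectory, first with a free terminal heading \cite{bg21}. The starting point of the present paper is the work of Buzikov and Galyaev \cite{bg22} on lateral interception, where the headings must coincide too. They reduce the problem to ten algebraic equations for an arbitrary continuous target trajectory. A general convergent algorithm for minimum-time interception is given in \cite{buzikov24}. All these results use the whole future of the target.

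When the target is a second car that chooses its control during the motion, the problem becomes the game of two cars of Isaacs \cite{isaacs}. Let the pursuer have unit speed and unit maximal turn rate, and let $\gamma$ and $\omega$ be the corresponding values for the target. Cockayne \cite{cockayne} proved that coincidence of positions can be forced from every initial state if and only if $\gamma<1$ and $\gamma\omega\leq1$. Rublein \cite{rublein} gave a sufficient condition in space, and the evasion side was studied further in \cite{borowko}. Games with a positive capture radius are treated in \cite{merz,breakwell,bg23} and, for an evader with simple motion, in \cite{patra}. In these works the terminal heading is free. Terminal angles against maneuvering targets have been considered for linearized models with a quadratic cost, for example in \cite{shaferman}. Recently, global directional capture was obtained for a pursuer that controls its speed \cite{wang}. To our knowledge, no necessary and sufficient condition is known for lateral interception when both speeds are constant and both turn rates are bounded.

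This paper gives such a condition. In the plane, lateral interception of a slower target can be guaranteed if and only if
\begin{equation*}
\omega\leq
\begin{cases}
\dfrac{(\sqrt2-1)^2}{2\sqrt2-2-\gamma}, & 0\leq\gamma\leq\sqrt2-1,\\[2mm]
\gamma, & \sqrt2-1\leq\gamma<1.
\end{cases}
\end{equation*}
The answer does not depend on the initial state, and the case of equality is included. The second line says that the turning radius of the car must not exceed that of the target. Its sufficiency is elementary, since the car can then follow the track of the target. The new facts are that no strategy does better in this range, that a better one exists exactly when $\gamma<\sqrt2-1$, and the sharp value for those speeds. We also treat higher dimensions and arbitrary interception angles.

Several ingredients come from earlier work. The convex sets in the evasion proof are Pontryagin's alternating sums \cite{pontryagin}, and evasion by repeated local maneuvers goes back to Pontryagin and Mishchenko \cite{pm}. Pursuit based on the evader's past control with a vanishing delay is known as time stretching \cite{zonnevend,chikrii}. The threshold is the value of a small interpolation problem of the type met in $L^1$-optimal control \cite{dahleh}. What we add is a perimeter estimate that excludes all pursuit strategies above this value, and an exact nonlinear strategy that attains it.

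Section~\ref{sec:statement} states the game and collects the facts used later. Section~\ref{sec:evasion} constructs the evasion strategy. Section~\ref{sec:pursuit} constructs the interception strategy and ends with the main theorems. Section~\ref{sec:examples} discusses examples, and Section~\ref{sec:conclusion} concludes and lists what remains open.

\section{Problem formulation}\label{sec:statement}

The vehicles move in $\mathbb{R}^n$, $n\geq2$. The Euclidean norm and scalar product are $|\cdot|$ and $\langle\cdot,\cdot\rangle$. A plane is identified with $\mathbb{C}$ when convenient.

\subsection{Dubins' model}

The car has position $x$ and heading $U$, and the target has position $x_E$ and heading $V$. The headings are Lipschitz unit vectors, and
\begin{equation}\label{eq:dynamics}
\dot x=U,\quad |\dot U|\leq1,\qquad \dot x_E=\gamma V,\quad |\dot V|\leq\omega .
\end{equation}
Relations between derivatives are understood almost everywhere. A state is a quadruple $(x,U,x_E,V)$. If $\gamma\geq1$, a target that moves straight away from the car is never reached. We therefore assume $0\leq\gamma<1$ and $\omega>0$. The value $\gamma=0$ describes a resting point with a varying orientation.

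\subsection{Guaranteed lateral interception}

Lateral interception occurs at time $T$ if
\begin{equation}\label{eq:terminal}
x(T)=x_E(T),\qquad U(T)=e^{i\chi}V(T).
\end{equation}
The main case is $\chi=0$, which is the terminal condition of \cite{bg22}. In the plane we allow any prescribed angle $\chi$. For $n\geq3$ we always take $\chi=0$. The distance from interception is measured by
\begin{equation*}
\rho=\sqrt{|x-x_E|^2+|U-e^{i\chi}V|^2},
\end{equation*}
and a state with $\rho=0$ is called terminal.

\begin{defn}
A pursuit strategy assigns a motion of the car to each motion of the target, so that target motions that coincide on $[0,t]$ receive responses that coincide on $[0,t]$. A state is winning if some pursuit strategy starting from it achieves \eqref{eq:terminal} against every target motion, within a time that does not depend on this motion.
\end{defn}

\begin{defn}
An evasion strategy observes the state at finitely many instants in each bounded time interval, and at each of them it fixes the motion of the target until the next one. A state is losing if some evasion strategy starting from it ensures $\inf_{t\geq0}\rho(t)>0$ against every motion of the car.
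\end{defn}

Thus the car knows the past and the present of the target, but not its future. An evasion strategy can be played against any pursuit strategy, by induction over the observation instants. Hence no state is both winning and losing.

The results are expressed through the following quantities:
\begin{equation}\label{eq:Omega}
\begin{gathered}
q=\sqrt2-1,\qquad k=\frac{\gamma(\cos\chi-\gamma)}{1-\gamma\cos\chi},\\
p=\max(k,q),\qquad \Omega(k)=\frac{p^2}{2p-k}.
\end{gathered}
\end{equation}
Note that $|k|\leq\gamma$, and $k=\gamma$ for $\chi=0$. So $\Omega(\gamma)$ is the threshold stated in the introduction. We have
\begin{equation}\label{eq:identity}
\frac{1-k}{p(1-p)}+\frac{p-k}{1-p}=\frac1{\Omega(k)}.
\end{equation}
This is immediate for $p=k$, and for $p=q$ it follows from $q^2=1-2q$. We also write
\begin{equation*}
w=e^{i\chi}-\gamma,\qquad c=1-\gamma\cos\chi>0,
\end{equation*}
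so that
\begin{equation}\label{eq:w}
\langle w,e^{i\chi}\rangle=c,\quad \gamma\langle w,1\rangle=ck,\quad |w|^2=c(1-k).
\end{equation}

\subsection{Background}

We use three standard facts. By a curve of curvature at most $\kappa$ we mean a unit-speed curve whose tangent is $\kappa$-Lipschitz.

First, for any $\kappa>0$, any two positions with prescribed headings can be joined by a curve of curvature at most $\kappa$. In the plane this is contained in \cite{dubins}. In $\mathbb{R}^n$, a line through both positions is coplanar with each of the two tangent lines, so two planar curves suffice.

Second, the set of positions and headings that a planar Dubins car can reach at a given positive time has non-empty interior \cite{patsko}.

Third, let $\|\cdot\|$ be a norm on $\mathbb{R}^2$. For a non-empty compact convex set $K$, let $\operatorname{per}K$ be the length of its boundary in this norm, a segment being counted twice. This perimeter is a mixed area of $K$ and a fixed convex body. Therefore it is monotone under inclusion and satisfies
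\begin{equation*}
\operatorname{per}(K+K')=\operatorname{per}K+\operatorname{per}K'
\end{equation*}
for Minkowski sums \cite{thompson}. A linear map that does not increase the norm does not increase the perimeter.

\section{Evasion from lateral interception}\label{sec:evasion}

Shortly before an interception, the game is close to a linear game with two terminal constraints, one on the lateral offset and one on the heading. In this section we show that the target wins the linear game when $\omega>\Omega(k)$, and we transfer the result to \eqref{eq:dynamics}.

\subsection{A norm for the terminal phase}

When the remaining time is multiplied by $\lambda$, the offset scales as $\lambda^2$ and the heading error as $\lambda$. We use the norm $\|\cdot\|$ on $\mathbb{R}^2$ whose unit ball is
\begin{equation*}
Q=\operatorname{conv}\{\pm(\xi^2,\xi):\ 0\leq\xi\leq1\}.
\end{equation*}

\begin{lem}\label{lem:norm}
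For $0<\lambda\leq1$, the map $\Lambda=\operatorname{diag}(\lambda^2,\lambda)$ does not increase $\|\cdot\|$. Moreover, $\|(1,1)\|\leq1$ and $\|(k,1)\|\geq1/\Omega(k)$.
\end{lem}

\begin{pf}
Clearly $\Lambda Q\subset Q$ and $(1,1)\in Q$. Consider the functional $\Phi(z_1,z_2)=(2pz_2-z_1)/p^2$. For $\xi\in[0,1]$ we have $0\leq\xi/p\leq1/q=1+\sqrt2$, and hence
\begin{equation*}
\Phi(\xi^2,\xi)=1-(1-\xi/p)^2\in[-1,1].
\end{equation*}
Thus $|\Phi|\leq1$ on $Q$, and $\|(k,1)\|\geq\Phi(k,1)=1/\Omega(k)$.
\end{pf}

\subsection{Evasion in the linearized game}

Consider the following system for $Z\in\mathbb{R}^2$ on the interval $0\leq\sigma\leq1$:
\begin{equation}\label{eq:linear}
\frac{dZ}{d\sigma}=(1-\sigma,\,1)\,u-(k(1-\sigma),\,1)\,v+f.
\end{equation}
Here $u$ and $v$ are the turn rates of the car and of the target, and $f$ is a perturbation.

\begin{lem}\label{lem:linear}
Let $\omega>\Omega(k)$. There exist $\eta>0$ and a rule that chooses a piecewise-constant $v$, $|v|\leq\omega$, from the current values of $Z$ at finitely many fixed instants, with the following property. For every $Z(0)$ and all measurable $u$, $f$ with $|u|\leq1$, $|f|\leq\eta$, we have $|Z(1)|>\eta$.
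\end{lem}

\begin{pf}
Let $\mathbb{D}$ be the closed Euclidean unit disc. For $\lambda\in(0,1)$ put
\begin{equation*}
\begin{gathered}
g=\omega(1-\lambda)\left(k(1+\lambda)/2,\ 1\right),\\
\mathcal{P}=(1-\lambda)\,[-(1,1),(1,1)]+2(1-\lambda)^2\,\mathbb{D},
\end{gathered}
\end{equation*}
where square brackets denote a segment. By Lemma~\ref{lem:norm}, as $\lambda\to1$,
\begin{equation*}
\begin{gathered}
\operatorname{per}\mathcal{P}\leq4(1-\lambda)+O((1-\lambda)^2),\\
\operatorname{per}[-g,g]\geq4(1-\lambda)\,\omega/\Omega(k)-O((1-\lambda)^2).
\end{gathered}
\end{equation*}
Fix $\lambda$ so that $\Delta=\operatorname{per}[-g,g]-\operatorname{per}\mathcal{P}>0$. Then fix an integer $J>\operatorname{per}(4\mathbb{D})/\Delta$ and set $\eta=(1-\lambda)\lambda^{2J}$.

The observation instants are $\sigma_j=1-\lambda^j$, $0\leq j\leq J$. Write $Y_j=\Lambda^{-j}Z(\sigma_j)$, and suppose that $v=\pm\omega$ on $[\sigma_j,\sigma_{j+1}]$. Integrating \eqref{eq:linear} with the substitution $1-\sigma=\lambda^j\xi$ gives
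\begin{equation*}
\Lambda Y_{j+1}=Y_j\mp g+\int_\lambda^1(\xi,1)\,u\,d\xi+\Lambda^{-j}\!\int_{\sigma_j}^{\sigma_{j+1}}\!f\,d\sigma .
\end{equation*}
The first integral lies within $(1-\lambda)^2$ of the segment in the definition of $\mathcal{P}$. The last term has modulus at most $(1-\lambda)^2$. Hence
\begin{equation}\label{eq:step}
\Lambda Y_{j+1}\in Y_j\mp g+\mathcal{P}.
\end{equation}
On $[\sigma_J,1]$ we take $v=0$. The same substitution shows that $|Z(1)|\leq\eta$ implies $|Y_J|\leq1+\sqrt2+1<4$.

Define compact convex sets, possibly empty, by $K_J=4\mathbb{D}$ and
\begin{equation*}
K_j=\{Y:\ Y+g,\ Y-g\in\Lambda K_{j+1}+\mathcal{P}\}.
\end{equation*}
If $K_j$ is non-empty, then so is $K_{j+1}$, and convexity gives
\begin{equation*}
K_j+[-g,g]\subset\Lambda K_{j+1}+\mathcal{P}.
\end{equation*}
Taking perimeters and using Lemma~\ref{lem:norm}, we obtain $\operatorname{per}K_j\leq\operatorname{per}K_{j+1}-\Delta$. If $K_0$ were non-empty, its perimeter would be at most $\operatorname{per}(4\mathbb{D})-J\Delta<0$. Therefore $K_0$ is empty.

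In particular $Y_0\notin K_0$. Whenever $Y_j\notin K_j$, the target chooses the sign for which $Y_j\mp g\notin\Lambda K_{j+1}+\mathcal{P}$. Since $\mathcal{P}=-\mathcal{P}$, relation \eqref{eq:step} gives $Y_{j+1}\notin K_{j+1}$. Finally $Y_J\notin4\mathbb{D}$, and so $|Z(1)|>\eta$.
\end{pf}

\subsection{Evasion in the original game}

\begin{thm}\label{th:evasion}
Let $\omega>\Omega(k)$. There exists $\varepsilon>0$, depending only on $\gamma$, $\omega$, $\chi$, such that from every initial state some evasion strategy ensures
\begin{equation*}
\rho(t)\geq\varepsilon\min(\rho(0),1)^2\quad\text{for all }t\geq0.
\end{equation*}
In particular, every non-terminal state is losing.
\end{thm}

\begin{pf}
The strategy consists of stages and depends on a small constant $\tau_*>0$. We describe one stage, counting time from its beginning. The target chooses a plane of directions containing $V(0)$, identifies it with $\mathbb{C}$ so that $V(0)=1$, and turns in this plane: $\dot V=ivV$. It computes
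\begin{equation*}
\tau=|x(0)-x_E(0)|/|w|.
\end{equation*}
If $\tau=0$ or $\tau>2\tau_*$, the stage lasts $\tau_*$ and $v=0$. Otherwise the stage lasts $3\tau_*$ and is called active. In an active stage put
\begin{equation*}
\begin{gathered}
y=\langle x-x_E,iw\rangle/c,\qquad z=\langle U-e^{i\chi}V,ie^{i\chi}\rangle,\\
\sigma=\frac t\tau,\qquad Z=\left(\frac{y+(\tau-t)\dot y}{\tau^2},\ \frac z\tau\right).
\end{gathered}
\end{equation*}
The vector $Z$ is determined by the time and the current state. On $[0,\tau]$ the target applies the rule of Lemma~\ref{lem:linear} to $Z$, and afterwards it takes $v=0$.

We claim that, for sufficiently small constants $\tau_*$ and $\mu\in(0,1]$,
\begin{equation}\label{eq:stage}
\rho(h)>\mu h^2
\end{equation}
at every instant $h>0$ of the stage. Suppose that $\rho(h)\leq\mu h^2$. The constants in the symbols $O(\cdot)$ below depend only on $\gamma$, $\omega$, $\chi$. At all instants $t\leq2h$ of the stage, the bounds on the turn rates give
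\begin{equation}\label{eq:close}
V=1+O(h),\qquad U=e^{i\chi}+O(h).
\end{equation}
Thus $\dot x-\dot x_E=w+O(h)$. Integration over $[0,h]$ yields
\begin{equation*}
\tau=h+O(h^2).
\end{equation*}
For small $\tau_*$ this gives $h/2<\tau<2h$. In an inactive stage we would have $0<\tau<2\tau_*$, which is impossible. So the stage is active, and \eqref{eq:close} holds on $[0,\max(h,\tau)]$.

Let $u=\langle\dot U,ie^{i\chi}\rangle$, so that $|u|\leq1$. Since $\dot U\perp U$, we have $\langle\dot U,e^{i\chi}\rangle=O(h)$. Together with \eqref{eq:w} and \eqref{eq:close}, this gives
\begin{equation*}
\begin{gathered}
\dot y=O(h),\qquad \ddot y=u-kv+O(h),\\
\dot z=u-v+O(h).
\end{gathered}
\end{equation*}
Hence $Z$ satisfies \eqref{eq:linear} with $f=O(h)$. Further, $y(h)$ and $z(h)$ are $O(\mu h^2)$, and $\tau-h=O(h^2)$. Therefore
\begin{equation*}
y(\tau)=O(\mu h^2+h^3),\qquad z(\tau)=O(h^2),
\end{equation*}
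and $|Z|=O(\mu+h)$ at $\sigma=1$. For small $\mu$ and $\tau_*$ we get $|f|\leq\eta$ and $|Z(1)|\leq\eta$. This contradicts Lemma~\ref{lem:linear} and proves \eqref{eq:stage}.

The function $\rho$ is Lipschitz with the constant $C=2+\gamma+\omega$. So, within a stage,
\begin{equation*}
\rho(h)\geq\max(\rho(0)-Ch,\ \mu h^2)\geq\varepsilon_1\min(\rho(0),1)^2
\end{equation*}
with $\varepsilon_1=\mu/(4C^2)$. By \eqref{eq:stage}, every stage after the first starts with $\rho\geq\mu\tau_*^2$. Each stage lasts at least $\tau_*$ and contains finitely many observations. The theorem follows with $\varepsilon=\varepsilon_1\mu^2\tau_*^4$.
\end{pf}

\section{Interception strategy synthesis}\label{sec:pursuit}

In this section we construct strategies that match Theorem~\ref{th:evasion}. The car keeps a curve, called a link, between itself and the target. The target extends the link at one end, the car consumes it at the other, and the whole link drifts against the current heading of the target. Until Subsection~\ref{sec:angle} we take $\chi=0$.

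\subsection{Motion along a link}

Let $|b|<1$, and let $W$, $V$ be unit vectors forming the angle $\delta\in[0,\pi]$. The only positive solution $s$ of $|sW-bV|=1$ is
\begin{equation*}
s(b,\delta)=b\cos\delta+m,\qquad m=\sqrt{1-b^2\sin^2\delta}.
\end{equation*}
It lies between $1-|b|$ and $1+|b|$. For $b\geq0$ and $\delta\in(0,\pi]$,
\begin{equation}\label{eq:monotone}
\begin{gathered}
\partial s/\partial\delta=-bs\sin\delta/m\leq0,\\
\partial s/\partial b=\cos\delta-b\sin^2\delta/m<1.
\end{gathered}
\end{equation}

\begin{lem}\label{lem:turn}
Let $W(t)$, $V(t)$ be Lipschitz unit vectors, $s=s(b,\delta(t))$, $|\dot W|\leq\kappa s$ and $|\dot V|\leq\omega$. Then the unit vector $U=sW-bV$ satisfies
\begin{equation*}
|\dot U|\leq(1+|b|)^2\kappa+|b|\,\omega .
\end{equation*}
\end{lem}

\begin{pf}
We have $\langle U,W\rangle=m>0$ and $|\cos\delta|\leq m\leq1$. Let $\Pi$ be the projection onto $U^\perp$ along $W$. Since $\dot U\perp U$,
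\begin{equation*}
\dot U=\Pi\dot U=s\,\Pi\dot W-b\,\Pi\dot V.
\end{equation*}
Take a plane containing $W$ and $V$. It contains $U$ and is invariant under $\Pi$, and $\Pi$ is the identity on its orthogonal complement. Within the plane, $\Pi$ multiplies the length of a vector normal to $W$ by $1/m$, and the length of a vector normal to $V$ by $|\cos\delta|/m\leq1$. As $\dot W\perp W$ and $\dot V\perp V$, we get
\begin{equation*}
|\dot U|\leq s^2\kappa/m+|b|\,\omega.
\end{equation*}
Finally, $s\leq(1+|b|)m$, so $s^2/m\leq(1+|b|)^2$.
\end{pf}

Now fix parameters satisfying
\begin{equation}\label{eq:parameters}
\begin{gathered}
0\leq b<1,\qquad a=b+\gamma>0,\qquad\kappa=\omega/a,\\
(1+b)^2\kappa+b\,\omega\leq1.
\end{gathered}
\end{equation}

\begin{defn}
A link of the state $(x,U,x_E,V)$ is a curve of curvature at most $\kappa$ from $x$ to $x_E$ with the initial tangent $(U+bV)/|U+bV|$ and the final tangent $V$.
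\end{defn}

By the first background fact, every state has a link.

\begin{lem}\label{lem:link}
Suppose that a state has a link of length $L$ such that
\begin{equation}\label{eq:progress}
s_*=s(b,\min(\kappa L,\pi))>a.
\end{equation}
Then the state is winning, and the interception time is at most $L/(s_*-a)$. If $a+b<1$, every link satisfies \eqref{eq:progress}.
\end{lem}

\begin{pf}
Let $W(\ell)$, $0\leq\ell\leq L$, be the tangent of the link. As the target moves, extend this function by
\begin{equation*}
W(L+at)=V(t),\qquad t\geq0.
\end{equation*}
The extended function is $\kappa$-Lipschitz. Let $\delta$ be the angle between $W(\ell)$ and $V(t)$, and solve
\begin{equation*}
\dot\ell=s(b,\delta),\qquad\ell(0)=0,
\end{equation*}
as long as $D(t)=L+at-\ell(t)$ is positive. The right-hand side is a smooth function of $\langle W(\ell),V(t)\rangle$. So the solution is unique, and $\ell(t)$ depends only on the values of $V$ on $[0,t]$. The strategy is
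\begin{equation}\label{eq:strategy}
x(t)=x_E(t)-\int_{\ell(t)}^{L+at}W(\ell')\,d\ell'.
\end{equation}
Differentiation gives $\dot x=sW(\ell)-bV$, which is a unit vector. By the definition of a link, $x(0)$ and $\dot x(0)$ have the required values. Lemma~\ref{lem:turn} and \eqref{eq:parameters} give $|\ddot x|\leq1$. Hence \eqref{eq:strategy} is an admissible motion of the car.

We have $\delta\leq\min(\kappa D,\pi)$. By \eqref{eq:monotone}, whenever $D\leq L$,
\begin{equation*}
\dot D=a-s(b,\delta)\leq a-s_*<0.
\end{equation*}
Thus $D$ reaches zero not later than at time $L/(s_*-a)$. At that instant $x=x_E$ and $W(\ell)=V$, so $\dot x=(1+b)V-bV=V$. The last statement follows from $s_*\geq1-b$.
\end{pf}

A strategy that works for some value of $\omega$ also works for all smaller values. So it suffices to treat $\omega=\Omega(\gamma)$. In this case we choose
\begin{equation}\label{eq:optimal}
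b=\frac{p-\gamma}{1-p},\qquad a=\frac{p(1-\gamma)}{1-p},\qquad p=\max(\gamma,q).
\end{equation}
Then $(1+b)^2/a=(1-\gamma)/(p(1-p))$, and \eqref{eq:identity} shows that \eqref{eq:parameters} holds with equality. For $\gamma\geq q$ we have $b=0$ and $a=\gamma$. For $\gamma<q$ we have $a=(1-\gamma)/\sqrt2$ and $a+b=\sqrt2-(1+\sqrt2)\gamma$. Consequently,
\begin{equation}\label{eq:nostall}
a+b<1\quad\Longleftrightarrow\quad\gamma>q^2=3-2\sqrt2.
\end{equation}

\subsection{Slow target}

For $\gamma\leq q^2$, the target may be able to extend a long link as fast as the car consumes it. The car must first obtain a short link. It does so by circling around the target and turning inward at the right phase.

\begin{lem}\label{lem:slow}
Let $n=2$, $\gamma\leq q^2$, $\omega=\Omega(\gamma)$, and let $a$, $b$ be given by \eqref{eq:optimal}. From every state the car can force, within a time independent of the target motion, a state that has a link satisfying \eqref{eq:progress}.
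\end{lem}

\begin{pf}
Both $\omega$ and $\kappa=\omega/a$ increase with $\gamma$. Evaluation at $\gamma=q^2$ gives
\begin{equation*}
\gamma<0.172,\qquad\omega<0.262,\qquad\kappa<0.446.
\end{equation*}
Fix an angle $\delta_1\in(\pi/2-0.002,\pi/2)$. It will be taken as close to $\pi/2$ as needed, depending on $\gamma$ only. Put $R=2\sin(\delta_1/2)/\kappa$. Then
\begin{equation}\label{eq:radius}
2<R<\sqrt2/\kappa=(1-\gamma)/\omega.
\end{equation}

\emph{Step 1: circling.} Choose a curve $\Sigma$ of curvature at most $1/2$ that starts at $x-x_E$ in the direction of $U-\gamma V$ and, after a finite length, runs counterclockwise along the circle of radius $R$ centered at the origin. The car moves according to
\begin{equation*}
x=x_E+\Sigma(\ell),\qquad\dot\ell=s(-\gamma,\delta)\geq1-\gamma,
\end{equation*}
where $\delta$ is the angle between $\Sigma'(\ell)$ and $V$. By Lemma~\ref{lem:turn} with the parameter $-\gamma$, its speed is one and its turn rate is at most $(1+\gamma)^2/2+\gamma\omega<1$.

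On the circle, the unit vector $N=(x_E-x)/R$ rotates counterclockwise at a rate of at least $(1-\gamma)/R$. By \eqref{eq:radius} this exceeds $\omega$. So after a bounded time we have $V=e^{i\delta_1/2}N$. We count time anew from the first such instant.

Let $W_1=e^{-i\delta_1/2}N$. At $t=0$, both $U-\gamma V$ and $W_1-V$ are positive multiples of $-iN$. Hence
\begin{equation*}
U=a_1W_1-b_1V,\qquad a_1=b_1+\gamma>0,
\end{equation*}
and the condition $|U|=1$ reads
\begin{equation}\label{eq:b1}
\gamma^2+4a_1b_1\sin^2(\delta_1/2)=1.
\end{equation}
This determines $b_1>0$ as a continuous function of $\delta_1$. Since $\gamma^2+2ab=a^2+b^2\leq1$ and $\delta_1<\pi/2$, we have $b_1>b$. In the limit $\delta_1=\pi/2$, equation \eqref{eq:b1} becomes $a_1^2+b_1^2=1$ and gives
\begin{equation}\label{eq:limit}
b_1=\frac{\sqrt{2-\gamma^2}-\gamma}2\leq\frac1{\sqrt2}-\frac\gamma2 .
\end{equation}
So we may assume $b_1<0.71$. Note also that $a_1=s(b_1,\delta_1)$.

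\emph{Step 2: turning inward.} For $t\geq0$ the car turns left at unit rate. Define $W$ and the angles $\beta$, $\delta$ by
\begin{equation*}
W=e^{i\kappa\ell}W_1,\qquad U=e^{-i\beta}W,\qquad V=e^{i\delta}W,
\end{equation*}
where $\ell(t)$ now solves $\dot\ell=S$, $\ell(0)=0$, and
\begin{equation*}
S=\frac{\sin(\beta+\delta)}{\sin\delta},\qquad B=\frac{\sin\beta}{\sin\delta}.
\end{equation*}
These coefficients are chosen so that $U=SW-BV$. At $t=0$ we have $\delta=\delta_1$, $S=a_1$, $B=b_1$, and $\beta=\beta_1\in(0,\pi/2)$ with $\sin\beta_1=b_1\sin\delta_1$.

As long as $|\delta-\pi/2|\leq0.46$, we have
\begin{equation}\label{eq:box}
\begin{gathered}
\sin\delta>0.896,\quad|\cos\delta|<0.444,\quad\kappa|S|<1/2,\\
\dot\beta=\kappa S-1<-1/2,\quad|\dot\delta|\leq\omega+\kappa|S|<0.762.
\end{gathered}
\end{equation}
Since $0.002+0.6\cdot0.762<0.46$, the solution exists and satisfies \eqref{eq:box} on $[0,0.6]$.

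We show that $B$ reaches the value $b$ on this interval. Otherwise $\beta$ stays positive, and at $t=0.6$ we obtain
\begin{equation}\label{eq:contradiction}
0.896\,b<\sin\beta<\sin(\beta_1-0.3).
\end{equation}
The left-hand side is at least $0.633-1.53\gamma$. In the limit $\delta_1=\pi/2$, by \eqref{eq:limit}, the right-hand side is
\begin{equation*}
b_1\cos0.3-(b_1+\gamma)\sin0.3\leq0.467-0.625\gamma .
\end{equation*}
For $\gamma<0.172$ the first of these bounds exceeds the second by more than $0.01$. Thus \eqref{eq:contradiction} is false when $\delta_1$ is close enough to $\pi/2$.

Let $t_1\leq0.6$ be the first instant with $B=b$. On $[0,t_1]$ we have $0<\beta\leq\beta_1$, so $\cos\beta>0.7$ and $S=\cos\beta+B\cos\delta$. Whenever $B\leq0.71$, estimates \eqref{eq:box} give
\begin{equation*}
\dot B\sin\delta=\dot\beta\cos\beta-B\dot\delta\cos\delta<-0.35+0.25<0.
\end{equation*}
Hence $b\leq B\leq b_1$ and $S=s(B,\delta)>0$ on $[0,t_1]$. Also $\kappa\ell\leq0.3<\delta_1$ there.

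\emph{Step 3: the link.} Put $L_1=\delta_1/\kappa$. By the choice of $R$, the circular arc with the tangent $e^{i\kappa\ell'}W_1$, $0\leq\ell'\leq L_1$, joins $x(0)$ to $x_E(0)$ and ends with the tangent $V(0)$. Integrating $\dot x_E-\dot x=(B+\gamma)V-SW$, we get
\begin{equation*}
x_E(t)-x(t)=\int_{\ell(t)}^{L_1}\!e^{i\kappa\ell'}W_1\,d\ell'+\int_0^t(B+\gamma)V\,dt'.
\end{equation*}
The two integrals describe two consecutive pieces of a curve from $x(t)$ to $x_E(t)$ with the initial tangent $W(t)$ and the final tangent $V(t)$. Its curvature is at most $\kappa$, because $B+\gamma\geq a$. Its length $L(t)$ therefore satisfies $\delta\leq\kappa L$, and
\begin{equation*}
\dot L=F(B,\delta),\qquad F(B,\delta)=B+\gamma-s(B,\delta).
\end{equation*}
By \eqref{eq:monotone}, $F$ is increasing in $B$ and non-decreasing in $\delta$. Moreover, $F(b_1,\delta_1)=0$. So, for some constant $C$,
\begin{equation*}
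\dot L\leq F(b_1,\delta)\leq C\max(\kappa L-\delta_1,0).
\end{equation*}
As $\kappa L(0)=\delta_1$, Gronwall's inequality gives $\kappa L\leq\delta_1$ on $[0,t_1]$.

At $t=t_1$ we have $U+bV=SW$, so the curve is a link. It satisfies \eqref{eq:progress}, since
\begin{equation*}
a-s(b,\kappa L)\leq F(b,\delta_1)<F(b_1,\delta_1)=0.
\end{equation*}
\end{pf}

\subsection{Prescribed interception angle}\label{sec:angle}

For an arbitrary angle $\chi$ in the plane, strategy \eqref{eq:strategy} has a local analogue with a complex coefficient.

\begin{lem}\label{lem:angle}
Let $n=2$ and $\omega<\Omega(k)$. Then the set of winning states has non-empty interior.
\end{lem}

\begin{pf}
Put $\alpha=wp/(1-p)$ and write $\dot V=ivV$. Take a small $D>0$ and extend $V$ to $[-D,0]$ in any way that is continuous and keeps $|v|\leq\omega$. Consider the motion
\begin{equation*}
x(t)=x_E(t)-\alpha\int_{\theta(t)}^tV(t')\,dt',\qquad\theta(0)=-D.
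\end{equation*}
Its velocity is
\begin{equation*}
U=\alpha\dot\theta\,V(\theta)-(\alpha-\gamma)V(t).
\end{equation*}
Let $V(t)=e^{i\delta}V(\theta)$, where $|\delta|\leq\omega(t-\theta)$. For $\delta=0$ and $\dot\theta=1/p$ we get $U=e^{i\chi}V$. By \eqref{eq:w}, $\langle\alpha,e^{i\chi}\rangle=cp/(1-p)>0$. Hence, near $\delta=0$, the equation $|U|=1$ defines $\dot\theta$ as a smooth function of $\delta$ with the value $1/p>1$ at zero. We take this as the differential equation for $\theta$. For small $D$, the delay $t-\theta$ decreases to zero in a bounded time, and then \eqref{eq:terminal} holds.

To check admissibility, write $\dot U=iuU$ and take the scalar product with $i\alpha V(\theta)$. The term with $\ddot\theta$ vanishes, which leaves
\begin{equation*}
\begin{split}
u\,\langle U,\alpha V(\theta)\rangle={}&|\alpha|^2\dot\theta^2\,v(\theta)\\
&-\langle(\alpha-\gamma)V(t),\alpha V(\theta)\rangle\,v(t).
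\end{split}
\end{equation*}
Using \eqref{eq:w}, we obtain
\begin{equation*}
u=\frac{1-k}{p(1-p)}\,v(\theta)-\frac{p-k}{1-p}\,v(t)+O(\delta).
\end{equation*}
By \eqref{eq:identity}, $|u|\leq\omega/\Omega(k)+O(D)$, which is less than one for small $D$.

It remains to describe the initial states covered by this strategy. Fix $x_E(0)$ and $V(0)$. By the second background fact, the pairs $(\int_{-D}^0V\,dt',\ V(-D))$ fill a set with non-empty interior. The position $x(0)$ is an invertible affine function of the first entry. The heading $U(0)$ is a smooth function of the second, and the same calculation shows that its angular derivative at $\delta=0$ is $(1-k)/(1-p)\neq0$. So the pairs $(x(0),U(0))$ also fill a set with non-empty interior. The game is invariant under motions of the plane, and the lemma follows.
\end{pf}

\subsection{Interception criterion}

\begin{thm}\label{th:main}
Let $\chi=0$. Suppose that either $n=2$ and $0\leq\gamma<1$, or $n\geq3$ and $3-2\sqrt2<\gamma<1$. If $\omega\leq\Omega(\gamma)$, then every state is winning. If $\omega>\Omega(\gamma)$, then every non-terminal state is losing.
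\end{thm}

\begin{pf}
The second statement is Theorem~\ref{th:evasion}. For the first, we may take $\omega=\Omega(\gamma)$ and the parameters \eqref{eq:optimal}. If $\gamma>3-2\sqrt2$, then $a+b<1$ by \eqref{eq:nostall}, and Lemma~\ref{lem:link} applies to any link. Otherwise $n=2$, and the car uses Lemma~\ref{lem:slow} followed by Lemma~\ref{lem:link}.
\end{pf}

For $n\geq3$ and $\gamma\leq3-2\sqrt2$, Theorem~\ref{th:evasion} still applies when $\omega>\Omega(\gamma)$. In the other direction, Lemma~\ref{lem:link} with $b$ slightly below $(1-\gamma)/2$ shows that every state is winning when $\omega<(1+\gamma)/(5-3\gamma)$. This bound exceeds $0.96\,\Omega(\gamma)$. In the remaining interval we do not know whether every state is winning.

Theorem~\ref{th:evasion} and Lemma~\ref{lem:angle} together give the result for a prescribed angle.

\begin{thm}\label{th:angle}
Let $n=2$, let $\chi$ be arbitrary, and let $k$ be given by \eqref{eq:Omega}. If $\omega>\Omega(k)$, then every non-terminal state is losing. If $\omega<\Omega(k)$, then the winning states contain a non-empty open set.
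\end{thm}

\section{Examples}\label{sec:examples}

The following planar examples show what the two branches of the threshold mean and how the criterion differs from the known ones.

\subsection{Fast target}

Let $\chi=0$ and $\gamma\geq\sqrt2-1$. The turning radius of the target is $\gamma/\omega$, so interception can be guaranteed exactly when this radius is at least that of the car. With $b=0$ and $\kappa=1$, a link is an ordinary admissible path from the configuration of the car to that of the target. Strategy \eqref{eq:strategy} follows this path and then the track of the target. If $L$ is the Dubins distance between the two configurations, the interception takes at most $L/(1-\gamma)$.

For instance, let $\gamma=1/2$. By Cockayne's theorem, the car can force a coincidence of positions for all $\omega\leq2$. A coincidence of positions and headings can be forced only for $\omega\leq1/2$.

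If the trajectory of the target is known in advance, as in \cite{bg22}, there is no threshold at all. For large $T$, the Dubins distance to the configuration of the target at time $T$ is at most $\gamma T+\mathrm{const}<T-2\pi$. Inserting a circle of suitable radius gives a path of length exactly $T$. Thus the restriction on $\omega$ comes entirely from the unknown future of the target.

\subsection{Resting and rotating target}

Let $\gamma=0$. There is no track to follow, yet the car wins exactly when
\begin{equation*}
\omega\leq(\sqrt2-1)/2\approx0.207.
\end{equation*}
Here $a=b=1/\sqrt2$. In the terminal phase, the car copies the past turns of the target and at the same time steers against its current turn.

This example also shows why Lemma~\ref{lem:slow} is needed. Let the target rotate at the constant rate $\omega=\Omega(0)$, and let the link be a quarter of a circle of curvature $\kappa$, turning in the same direction. Then $s(b,\pi/2)=a$, so the link keeps its length. Under \eqref{eq:strategy} the car moves forever along the circle of radius $1/\omega$ around the target. On the slightly smaller circle of Lemma~\ref{lem:slow}, it gains phase and can turn inward.

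\subsection{Dependence on the interception angle}

For $\chi=0$, $\pi/2$, $\pi$, formula \eqref{eq:Omega} gives $k=\gamma$, $-\gamma^2$, $-\gamma$. Table~\ref{tab:thresholds} lists the corresponding thresholds. A faster target is allowed a larger turn rate when the headings must coincide, and a smaller one at a right angle or head-on.

\begin{table}[h]
\caption{Critical turn rate of the target. The last row is Cockayne's threshold $1/\gamma$ for a free terminal heading.}
\label{tab:thresholds}
\begin{center}
\begin{tabular}{lccccc}
\hline
$\gamma$ & 0 & 0.2 & 0.4 & 0.6 & 0.8\\
\hline
$\chi=0$ & 0.207 & 0.273 & 0.400 & 0.600 & 0.800\\
$\chi=\pi/2$ & 0.207 & 0.198 & 0.174 & 0.144 & 0.117\\
$\chi=\pi$ & 0.207 & 0.167 & 0.140 & 0.120 & 0.105\\
free & $\infty$ & 5.000 & 2.500 & 1.667 & 1.250\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Conclusions}\label{sec:conclusion}

We have solved the planar game of kind for lateral interception of a slower Dubins target. Theorem~\ref{th:main} decides the winner for every speed ratio $\gamma<1$, every turn rate and every initial state. It also covers higher dimensions when $\gamma>3-2\sqrt2$. Above the threshold, sampled observations are enough for the target to keep a positive distance forever. At or below it, the car has an explicit winning strategy.

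The evasion proof does not require barriers or singular surfaces. It uses only that the perimeter of a planar convex set is monotone and additive, so it may apply to other games with two effective terminal constraints.

Three questions remain open. In dimensions $n\geq3$ with $\gamma\leq3-2\sqrt2$, interception from all states is undecided in an interval of turn rates narrower than four percent of the threshold. For $\chi\neq0$, Theorem~\ref{th:angle} gives the threshold for evasion from all states, but interception from all states may require a smaller turn rate. Finally, our strategies give upper bounds on the interception time, and the minimum guaranteed time is not determined.

\end{document}
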